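# Lossless Federated Estimation and the Disclosure of Individual Patient Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Networks of single-arm trials and hospitals seek lossless algorithms, which reproduce a pooled analysis without revealing patient records. Such algorithms are known for linear outcome models and for categorical data. We determine when they exist for continuous covariates, allowing randomization, messages of any size and encoding, and any finite number of rounds. For analytic likelihoods there is a dichotomy. Either the model is a curved exponential family and one round of fixed-size sums suffices, or every site but one must disclose a constant fraction of the degrees of freedom in its data. For logistic regression the disclosure is total: the messages of any lossless protocol almost surely determine every record at all sites but one. Computing a single coefficient, or one propensity-weighted treatment comparison, already confines these records to a countable list. With a bounded number of rounds, total disclosure persists in approximate form at sufficiently high finite precision. Finally, the bias-reduced doubly robust estimator for distributed single-arm trials can be reproduced with bounded disclosure if and only if its inverse outcome link is a polynomial. The main tool is a two-party form of the Ax–Schanuel theorem.

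## 1 Introduction

Indirect comparisons of single-arm trials require data held by competing sponsors, who will not exchange patient records. Federated methods exchange summaries instead. The strongest guarantee they offer is to be *lossless*: the answer is identical to that of a pooled analysis, so every statistical property of the pooled estimator carries over.

Zhu et al. (2025) obtained such a guarantee for indirect treatment comparisons. With a linear outcome model and log-linear calibration weights, they reproduce a bias-reduced doubly robust estimator in two rounds. They use calibration in place of a fitted propensity score, and they leave open an efficient scheme for generalized linear outcome models. The same difficulty appears throughout federated analysis. Lossless methods are found model by model, and logistic regression with continuous covariates has resisted them.

This raises a general question: which pooled estimators can be reproduced exactly while the records stay private? The lack of a small sufficient statistic does not answer it. Sites may interact, use nonlinear or randomized messages, and aim at a single number. The algorithm of Zhu et al. shows that interaction can help.

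Our contributions are threefold.

First, we prove that exact logistic regression is incompatible with privacy. Whatever the protocol, an observer of its messages can recover the complete data of all sites but one (Theorem 2). In this sense, no protocol improves on sending all records to one site. An approximate version holds at finite precision (Theorem 3).

Second, we classify all analytic likelihoods (Theorem 1). Disclosure is either bounded, and then one round suffices, or it is proportional to the sample size for any number of rounds.

Third, we settle the lossless version of the question left by Zhu et al., for log-linear weights (Theorem 4). Bounded disclosure is possible exactly for polynomial inverse links. In the linear case their two rounds cannot be reduced to one.

### 1.1 Related Work

Lossless one-round algorithms are known for linear mixed models (Luo et al., 2022; Hanada et al., 2026) and for generalized linear models through tables of counts (Wu et al., 2025). With continuous covariates, existing methods either iterate to a tolerance (Wu et al., 2012) or approximate the likelihood (Duan et al., 2020; Montagnani et al., 2026). The classical obstruction is the theorem of Darmois (1935), Koopman (1936) and Pitman (1936). It concerns a smooth statistic that retains the whole likelihood. Theorem 1 is a counterpart for interactive protocols that need only locate the maximizer.

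Abelson (1980) bounded the number of smooth real messages needed to compute a function by the rank of a mixed Hessian. For our estimators that rank does not grow with the sample size. The closest earlier result is that of Luo and Tsitsiklis (1991): finding a root of the sum of two polynomials with $n$ coefficients requires $n$ continuously differentiable messages. Grigoriev (2008) and Blanc et al. (2026) treat polynomial messages. Munteanu et al. (2018) give worst-case one-way bit bounds for logistic regression. These results count messages. Ours concern what the messages reveal, for almost every dataset, and assume only that the messages are measurable.

Beaver (1989) and Kushilevitz (1992) characterized the finite functions that two parties can compute with perfect privacy; see also Basu et al. (2022). We use the same product structure of transcripts, in the form of the bi-martingales of Aumann and Hart (1986). Our other borrowed tools are the theorem of Ax (1971) and a dimension count due to Sontag (2002). Cryptographic protocols for logistic regression (Nardi et al., 2012) work at finite precision under computational assumptions, and are not contradicted by our results.

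### 1.2 Overview of the Paper

Section 2 defines protocols and disclosure. Sections 3 and 4 describe the likelihood and doubly robust estimators. Section 5 states the theorems, and Section 6 concludes. All proofs are in the Supplementary Material (SM) that follows the references.

## 2 Preliminaries

There are $K\ge2$ sites. Site $k$ holds data $Z_k$ on $n_k$ patients. Write $Z=(Z_1,\dots,Z_K)$ and $N=\sum_kn_k$.

**Assumption 1 (Independence).** The datasets $Z_1,\dots,Z_K$ are independent.

A *protocol* starts from public randomness $T_0$, independent of the data. The sites speak in cyclic order. At step $t$, site $k(t)$ posts a Borel function of its data, its private randomness and the transcript $T_{t-1}$, which gives $T_t$. A message may take values in any standard Borel space. Messages from a coordinating center are functions of the transcript and add nothing. A *round* consists of $K$ messages that depend on the transcript only through earlier rounds.

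The protocol may halt, at a step determined by the transcript, with an output $O$ that is a function of the transcript. The number of steps need not be bounded. The protocol is *lossless* for an estimator if, almost surely, any output it gives equals the pooled estimate. It may abstain, for instance when the estimate does not exist. **All conclusions about lossless protocols hold almost surely on the event that an output is given.**

Each message depends on one site's data and randomness. By induction, every protocol therefore has the following property.

> **(P)** Given $T_t$, the datasets are independent, with laws $\pi_{1,t},\dots,\pi_{K,t}$, and $\pi_{k,t}=\pi_{k,t-1}$ unless $k=k(t)$.

Counting messages is meaningless here, since one real number can encode a dataset. We measure what the transcript reveals, at three levels.

- Site $k$ *discloses $r$ degrees of freedom* if $Z_k$ lies on one of countably many analytic submanifolds of codimension at least $r$, computed measurably from the transcript.
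- Its records are *listed* if they form one of countably many candidate datasets computed measurably from the transcript.
- Its records are *recovered* if they equal, up to order, a measurable function of the transcript.

*Remark 1.* Suppose a site's data have a density and it sends $m$ real numbers, each analytic in its data. By the rank theorem it discloses at most $m$ degrees of freedom. Lower bounds on disclosure are thus also lower bounds on the number of conventional summary statistics.

## 3 Distributed Likelihood Estimation

We first consider a general model.

**Assumption 2 (Records).** The record space is a finite disjoint union of connected open subsets of a Euclidean space, called *cells*. Given the cell of each record, $Z_k$ has a Lebesgue density.

Cells encode categorical variables, such as a binary outcome. Let $n_k^*$ be the smallest number of records that site $k$ has in any cell. Call a function *trivial* if it is constant on each cell.

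Let $\ell(z,\theta)$ be real analytic in the record $z$ and in $\theta\in\Theta$, where $\Theta\subseteq\mathbb R^p$ is open and connected. The pooled estimate $\hat\theta$ is a *regular* local maximizer of $\sum_i\ell(z_i,\theta)$. This means that the Hessian is negative definite and that $\xi^T\nabla_\theta\ell(\cdot,\hat\theta)$ is nontrivial for every $\xi\ne0$.

The *rank* of $\ell$ is the dimension of the span of $\{\ell(\cdot,\theta):\theta\in\Theta\}$. A log density has finite rank exactly when the model is a possibly curved exponential family. Logistic and probit regression with a continuous covariate have infinite rank (Lemma 3 in the SM).

For logistic regression, the records are $(x_i,y_i)$, with $y_i\in\{0,1\}$ and $x_i=(1,\tilde x_i^T)^T\in\mathbb R^p$, $p\ge2$. Let $X$ be the pooled design matrix and $\sigma(u)=e^u/(1+e^u)$. The maximum likelihood estimate solves
$$X^T(y-\hat\sigma)=0,\qquad \hat\sigma_i=\sigma(x_i^T\hat\theta). \tag{1}$$

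**Assumption 3 (Logistic design).** Given the labels $y_i$, the covariates $\tilde x_i$ at each site have a joint density. Every site has $n_k>p^2+p+2$. Almost surely, each label occurs at least $p$ times in the network.

If the last condition can fail, condition on the sites' event counts. The logistic model need not be correct, and the sites may have different distributions.

Often only one summary of the fit is wanted. Let $Z_k$ also contain any further real variables held or computed at site $k$. A *rational statistic* is $\hat\tau=\tau(Z,\hat\theta,\hat\sigma)$, where $\tau$ is a ratio of polynomials. Put
$$\mathcal V=\{\sigma\in\mathbb R^N:X^T\sigma=X^Ty\}.$$
We call $\tau$ *informative* at $Z$ if $\tau(Z,\cdot,\cdot)$ is not constant on $\mathbb R^p\times\mathcal V$. This excludes only statistics, such as $\sum_i\hat\sigma_i$, whose value follows from (1) by algebra alone. Each coefficient and each fitted probability is informative.

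## 4 Distributed Doubly Robust Estimation

Consider two single-arm trials. The goal is the mean outcome under the treatment of site 2, in the population of site 1. Let $I_k$ index the patients at site $k$, and let $Y_i$ be the outcome at site 2.

One standard approach fits a logistic propensity score, with $y_i=1$ at site 1 and $y_i=0$ at site 2. Given a linear outcome fit $\hat\alpha$ from site 2, the augmented weighting estimator is
$$\hat\mu^{\rm AIPW}=\frac1{n_1}\Big\{\sum_{i\in I_1}\hat\alpha^Tx_i+\sum_{i\in I_2}\frac{\hat\sigma_i}{1-\hat\sigma_i}(Y_i-\hat\alpha^Tx_i)\Big\}. \tag{2}$$
Taking $\hat\alpha=0$ gives plain weighting. This is a rational statistic. The coordinates $\sigma_i$, $i\in I_2$, are unconstrained on $\mathcal V$, so (2) is informative unless all residuals vanish.

The second approach is the bias-reduced estimator of Vermeulen and Vansteelandt (2015), as adapted by Zhu et al. (2025). Take weights $e^{\gamma^Tx}$ and outcome model $h(\beta^Tx)$, where $h$ is analytic on $\mathbb R$ and $h'>0$. Their estimating equations are $\nabla\Phi=0$, where
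$$\Phi(\beta,\gamma)=\sum_{i\in I_1}h(\beta^Tx_i)+\sum_{i\in I_2}e^{\gamma^Tx_i}\{Y_i-h(\beta^Tx_i)\},\qquad \hat\mu^{\rm BR}=\Phi(\hat\beta,\hat\gamma)/n_1. \tag{3}$$
We take a root at which the Hessian of $\Phi$ is nonsingular and both slope vectors are nonzero. The records are $\tilde x_i\in\mathbb R^{p-1}$ at site 1 and $(\tilde x_i,Y_i)$ at site 2. A continuous outcome gives one cell at site 2, and a binary outcome gives two.

## 5 Disclosure Properties

The first theorem classifies likelihoods.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

1. *If $\ell$ has finite rank $R$, one round in which each site posts $R$ sums is lossless for $\hat\theta$.*
2. *If $\ell$ has infinite rank, there is a constant $C$, depending only on $\ell$, with the following property. In every lossless protocol for $\hat\theta$, each site $k$, with at most one exception, discloses at least $n_k^*/(2p)-C$ degrees of freedom.*

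Our main result shows that for logistic regression nothing remains hidden at these sites.

**Theorem 2.** *Suppose Assumptions 1 and 3 hold.*

1. *In every lossless protocol for the logistic estimate $\hat\theta$, the records $(x_i,y_i)$ of all sites but at most one are recovered.*
2. *In every lossless protocol for a rational statistic, the records $(x_i,y_i)$ of all sites but at most one are listed whenever the statistic is informative. This applies to any single coefficient and to (2).*

The exception is necessary, because one site can receive all other records and announce the answer.

The conclusion does not depend on exact arithmetic. Write $\bot$ for abstention and for a nonexistent estimate. Let $\rho$ be Euclidean distance capped at 1, with $\bot$ at distance 1 from every vector. Let $d(Z_k,Z_k')$ be the largest distance between matched records, minimized over matchings and capped at 1.

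**Theorem 3.** *Fix a law satisfying Assumptions 1 and 3, a number of rounds $r$, and $\delta>0$. There is $\varepsilon>0$ with the following property. If an $r$-round protocol has $\mathbb E\rho(O,\hat\theta)\le\varepsilon$, then randomized estimates $\hat Z_k$ can be computed from its transcript such that*
$$\mathbb P\{O\ne\bot\text{ and }d(\hat Z_k,Z_k)>\delta\text{ for two or more }k\}\le\delta.$$

This includes protocols that send finitely many bits. The last theorem concerns the bias-reduced estimator.

**Theorem 4.** *Consider (3) under Assumptions 1 and 2.*

1. *If $h$ is a polynomial, there is a lossless two-round protocol whose number of summaries does not depend on the sample sizes.*
2. *If $h$ is not a polynomial, then in every lossless protocol for $\hat\mu^{\rm BR}$ some site $k$ discloses at least $n_k^*/(4p+1)-1$ degrees of freedom. This covers the logit, probit and log links.*
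3. *If $h(u)=u$, then in every lossless one-round protocol site 2 discloses at least $n_2^*/(4p+1)-1$ degrees of freedom.*

*Remark 2.* The observer in these theorems knows the distribution of the data, sees all messages and all shared keys, and has unlimited computing power. With two sites and no third party, each site sees this much. Secure aggregation with keys hidden from the observer is outside the model.

## 6 Conclusion

For likelihood estimation with continuous covariates, the models with lossless, bounded-disclosure algorithms are those already served by one round of sums. For logistic regression, exactness costs the entire data of all sites but one. For indirect comparisons, this gives a reason to prefer calibration to a pooled logistic propensity score. It also shows that the lossless bias-reduced estimator cannot be extended to the usual links for binary and count outcomes.

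These results do not rule out approximations whose error is small relative to sampling error. The threshold $\varepsilon$ in Theorem 3 comes from a compactness argument and may be very small. An explicit value, an efficient reconstruction algorithm, and exact recovery in Theorem 2(2) remain open.

## References

Abelson, H. (1980). Lower bounds on information transfer in distributed computations. *J. ACM*, 27:384–392.

Aumann, R. J. and Hart, S. (1986). Bi-convexity and bi-martingales. *Israel J. Math.*, 54:159–180.

Ax, J. (1971). On Schanuel's conjectures. *Ann. of Math.*, 93:252–268.

Basu, S., Khorasgani, H. A., Maji, H. K., and Nguyen, H. H. (2022). Geometry of secure two-party computation. *FOCS*.

Beaver, D. (1989). Perfect privacy for two-party protocols. *DIMACS Workshop on Distributed Computing and Cryptography*.

Blanc, M., Dwivedi, P., Hansen, M. R. D., Limaye, N., and Mahajan, M. (2026). Tight lower bounds for algebraic communication and applications. arXiv:2609.17082.

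Darmois, G. (1935). Sur les lois de probabilité à estimation exhaustive. *C. R. Acad. Sci. Paris*, 200:1265–1266.

Duan, R., et al. (2020). Learning from electronic health records across multiple sites: a communication-efficient and privacy-preserving distributed algorithm. *JAMIA*, 27:376–385.

Grigoriev, D. (2008). Probabilistic communication complexity over the reals. *Comput. Complexity*, 17:536–548.

Hanada, K., Shimokawa, T., and Maruo, K. (2026). Differentially private one-shot federated inference for linear mixed models via lossless likelihood reconstruction. arXiv:2604.00410.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Koopman, B. O. (1936). On distributions admitting a sufficient statistic. *Trans. Amer. Math. Soc.*, 39:399–409.

Kushilevitz, E. (1992). Privacy and communication complexity. *SIAM J. Discrete Math.*, 5:273–284.

Luo, C., et al. (2022). DLMM as a lossless one-shot algorithm for collaborative multi-site distributed linear mixed models. *Nat. Commun.*, 13:1678.

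Luo, Z.-Q. and Tsitsiklis, J. N. (1991). On the communication complexity of solving a polynomial equation. *SIAM J. Comput.*, 20:936–950.

Montagnani, L., Coolen, A. C. C., and Jonker, M. A. (2026). An accurate and single-communication federated inference algorithm. arXiv:2608.27063.

Munteanu, A., Schwiegelshohn, C., Sohler, C., and Woodruff, D. P. (2018). On coresets for logistic regression. *NeurIPS*.

Nardi, Y., Fienberg, S. E., and Hall, R. J. (2012). Achieving both valid and secure logistic regression analysis on aggregated data from different private sources. *J. Privacy and Confidentiality*, 4:189–220.

Pitman, E. J. G. (1936). Sufficient statistics and intrinsic accuracy. *Proc. Cambridge Philos. Soc.*, 32:567–579.

Sontag, E. D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. *J. Nonlinear Sci.*, 12:553–583.

Vermeulen, K. and Vansteelandt, S. (2015). Bias-reduced doubly robust estimation. *JASA*, 110:1024–1036.

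Wu, Q., et al. (2025). COLA-GLM: collaborative one-shot and lossless algorithms of generalized linear models for decentralized observational healthcare data. *npj Digital Medicine*, doi:10.1038/s41746-025-01781-1.

Wu, Y., Jiang, X., Kim, J., and Ohno-Machado, L. (2012). Grid binary logistic regression (GLORE): building shared models without sharing data. *JAMIA*, 19:758–764.

Zhu, Y., Wang, H., Chu, H., Qiu, Y., and Chen, Y. (2025). Collaborative indirect treatment comparisons with multiple distributed single-arm trials. arXiv:2509.23664.

# Supplementary Material

## S1 Preliminary Lemmas

A *patch* of dimension $e$ is the graph, over an open cube in $e$ of the coordinates, of a map given by a power series that converges on the cube. Discrete coordinates are constant on a patch. Patches form a standard Borel space, and every analytic submanifold is a countable union of patches.

The zero set of a nonzero analytic function on a connected manifold lies in a countable union of submanifolds of lower dimension. Indeed, at each zero some derivative vanishes and has nonzero gradient.

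The first lemma replaces arbitrary messages by analytic constraints.

**Lemma 1.** *For each $k$ and $t$ there is a countable list of patches, measurable in $T_t$, and a member $M_{k,t}$ that contains $Z_k$ almost surely. They can be chosen so that:*

1. *$M_{k,t}=M_{k,t-1}$ unless $k=k(t)$, and $M_{k,t}$ is a point exactly when $Z_k$ is an atom of $\pi_{k,t}$.*
2. *Given $T_t$, fix countably many analytic functions on open subsets of products of listed patches. Almost surely, any of them that is defined near $Z$ in $\prod_kM_{k,t}$ and vanishes at $Z$ vanishes near $Z$ in this product. The same holds conditionally on the data of some of the sites.*

*Proof.* For $e=0,1,\dots$ in turn, choose a sequence of $e$-dimensional patches. Each should cover at least half of the largest amount of still uncovered $\pi_{k,t}$-mass that such a patch can cover, in the sense of the supremum. The newly covered masses are summable, so the remaining mass vanishes on every $e$-dimensional patch. The choices are measurable in $T_t$ off a null set, by the Jankov–von Neumann selection theorem (Kechris, 1995, Theorem 18.1). Keep the old list when $k\ne k(t)$. Let $M_{k,t}$ be the first patch containing $Z_k$. This gives (1).

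The part of a patch not covered earlier gives no mass to submanifolds of lower dimension. By (P) and Fubini's theorem, a nonzero analytic function on a product of connected open subsets of patches is almost surely nonzero on the product of these parts. A countable base of such open sets gives (2). ∎

Applying (2) to minors shows that the rank of an analytic matrix is almost surely constant near $Z$ on the product of patches.

By the implicit function theorem, each estimator considered here lies on one of countably many analytic branches, and we argue on each branch. At the halting time, the estimator minus $O$ vanishes at $Z$. Hence
$$\text{at halting, the estimator is constant near }Z\text{ on }\textstyle\prod_kM_{k,t}. \tag{S.1}$$

For a function $f$ of one record, let $D_kf$ be the differential of $\sum_{i\in I_k}f(z_i)$ with respect to $Z_k$. Part (1) of the next lemma is Sontag's dimension count.

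**Lemma 2.**

1. *Let $f_i(z,\vartheta)$, $i=1,\dots,n$, be analytic, where $z$ ranges over a connected open set and $\vartheta$ over an open subset of $\mathbb R^m$, $m<n$. For almost every $(z_1,\dots,z_n)$, there is no $\vartheta$ for which every $f_i(\cdot,\vartheta)$ is nonconstant and has a critical point at $z_i$.*
2. *Under Assumption 2, consider an analytic $m$-parameter family of functions of a record, closed under scalar multiples. Almost surely, for every subfamily with infinite-dimensional span, the forms $D_kf$ span a space of dimension at least $n_k^*/m-1$.*

*Proof.* (1) If such a $\vartheta$ exists, then for each $i$ some $z$-derivative of $f_i$ vanishes at $(z_i,\vartheta)$ and has nonzero $z$-gradient there. For each of the countably many choices of derivatives, these conditions define a manifold of codimension $n>m$ in $(z_1,\dots,z_n,\vartheta)$. Its projection to the records is null.

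(2) Take $r=\lfloor(n_k^*-1)/m\rfloor$ members that are linearly independent modulo trivial functions. A linear relation among their forms gives a sum of $r$ members that is critical at every record and nonconstant on some cell. Part (1), with $rm<n_k^*$ parameters, excludes this. ∎

**Lemma 3.** *Let $\kappa$ be analytic on $\mathbb R$ and not a polynomial. For each $\beta$ in a nonempty open subset of $\mathbb R^p$, let $\xi(\beta)\ne0$ be arbitrary. Then the functions $\kappa(\beta^Tx)\,\xi(\beta)^Tx$ of $x=(1,\tilde x)$ span an infinite-dimensional space.*

*Proof.* Take parameters $\beta=(a,be)$, with $a$ and $e\neq0$ fixed and $b$ in a countably infinite set. Restrict to a line $\tilde x=u\,n$, with $e^Tn=1$, on which no $\xi(\beta)^Tx$ vanishes identically. The functions become $\kappa(a+bu)(c_b+d_bu)$, with $(c_b,d_b)\ne0$. Write $\kappa(a+u)=\sum_m\kappa_mu^m$. The coefficient of $u^m$, for $m\ge1$, is
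$$g_m(b)=b^{m-1}(\kappa_m\,b\,c_b+\kappa_{m-1}d_b).$$

Suppose the span is finite-dimensional. Then so is the span of the $g_m$. A linear relation among those $g_m$ with $\kappa_m\ne0$ gives $c_bP(b)+d_bQ(b)=0$, for polynomials $P\ne0$ and $Q$. Discard the zeros of $P$ and rescale each function, so that $(c_b,d_b)=(Q(b),-P(b))$.

Now $g_m$ is a polynomial divisible by $b^{m-1}$, so it is zero for all large $m$. Thus $\kappa_mbQ=\kappa_{m-1}P$ for all large $m$. It follows that $(\kappa_m)$ is eventually geometric, with a nonzero real ratio. Then $\kappa$ has a real pole, a contradiction. ∎

## S2 Proof of Theorem 1

For part (1), each site posts the sums of a basis of the span. These sums determine the pooled objective.

For part (2), let $\mathcal U$ be a finite-dimensional space of analytic functions of a record that contains the trivial ones. Put
$$\mathcal K_\theta=\{\xi\in\mathbb R^p:\xi^T\nabla_\theta\ell(\cdot,\theta)\in\mathcal U\},\qquad s=\max_\theta\operatorname{codim}\mathcal K_\theta.$$
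Choose $\mathcal U$ to minimize $s$. If $s=0$, then $\ell(\cdot,\theta)-\ell(\cdot,\theta_0)\in\mathcal U$ for all $\theta$, and the rank is finite. So $s\ge1$.

The codimension is detected by determinants of point evaluations, which are analytic in $\theta$. It therefore equals $s$ on an open set $\Theta^\circ$ of full measure. Set $C=\dim\mathcal U+2$. Only sites with $n_k^*>2pC$ need consideration; call them *large*, and suppose there is one.

**Active sites.** Let $H$ be the pooled Hessian and $S_k=D_k\nabla_\theta\ell(\cdot,\hat\theta)$. The differential of $\hat\theta$ in $Z_k$ is $-H^{-1}S_k$. At a large site it is onto, by regularity and Lemma 2(1). Hence $\hat\theta\in\Theta^\circ$ almost surely.

Let $E_{k,t}$ be the subspace of the tangent space of $M_{k,t}$ on which $D_kg=0$ for all $g\in\mathcal U$. Then $S_kE_{k,t}\subseteq\mathcal K_{\hat\theta}^\perp$. Call site $k$ *active* at time $t$ if equality holds. The dimension of $S_kE_{k,t}$ is a difference of ranks of analytic matrices. By Lemma 1, activity is thus constant near $Z$ on the product of patches.

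At time 0 the patches are open sets, and every large site is active. Otherwise some nontrivial function $\xi^T\nabla_\theta\ell(\cdot,\hat\theta)-g$, with $g\in\mathcal U$, would be critical at all its records. Lemma 2(1) excludes this, since $2p+\dim\mathcal U<n_k^*$.

At halting no site is active, by (S.1). Only the speaker's status can change at a step, so the large sites first become inactive at distinct times. It suffices to prove the bound for a site $k$ that is inactive at a time $t$ when some other site $j$ is active.

**A local quotient.** Consider linear functionals that are finite combinations of point evaluations and vanish on $\mathcal U$. Their common kernel is $\mathcal U$. Apply $s$ suitable ones to $\ell(\cdot,\theta)$. This gives a submersion $\psi$ from a neighborhood of $\hat\theta$ to $\mathbb R^s$, with $\ker d\psi_\theta=\mathcal K_\theta$.

Any other such functional, applied to $\ell(\cdot,\theta)$, is constant on the local fibers of $\psi$. Consequently, near $\hat\theta$,
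$$\psi(\theta)=\psi(\theta'),\ \ d\psi_\theta\,\xi=d\psi_{\theta'}\,\xi'\quad\Longrightarrow\quad\xi^T\nabla_\theta\ell(\cdot,\theta)-\xi'^T\nabla_\theta\ell(\cdot,\theta')\in\mathcal U. \tag{S.2}$$

**The bound.** Move only $Z_j$, along $M_{j,t}$. The image of the differential of $\hat\theta$ contains $H^{-1}\mathcal K_{\hat\theta}^\perp$. This space is complementary to $\mathcal K_{\hat\theta}$, because $H$ is definite. So the values $\theta$ taken by the estimate meet every nearby fiber of $\psi$.

Site $k$ stays inactive under this motion. For each such $\theta$ there is therefore $\xi(\theta)\notin\mathcal K_\theta$ such that $f_\theta=\xi(\theta)^T\nabla_\theta\ell(\cdot,\theta)$ has $D_kf_\theta=0$ on $E_{k,t}$.

Suppose the $f_\theta$ spanned a finite-dimensional space, and add this space to $\mathcal U$. By (S.2), the new $\mathcal K_\theta$ would have codimension less than $s$ on an open set, and hence everywhere. This contradicts the minimality of $s$.

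Lemma 2(2), with $m=2p$, now shows that $E_{k,t}$ has codimension at least $n_k^*/(2p)-1$. The codimension of $M_{k,t}$ is smaller by at most $\dim\mathcal U$. ∎

## S3 Proof of Theorem 2

The proof follows one property of a pair of sites, called freeness. It holds initially and is incompatible with halting. It survives every message that leaves the speaker's covariates any room to vary.

### S3.1 A two-party Ax–Schanuel inequality

We use the following case of Ax (1971, Theorem 3). If real analytic functions $u_1,\dots,u_n$ on a connected manifold are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb R(u_1,\dots,u_n,e^{u_1},\dots,e^{u_n})$ has transcendence degree at least $n+1$ over $\mathbb R$.

Let $A$ and $B$ be connected analytic manifolds. Let $F_A$ and $F_B$ be the fraction fields of their rings of analytic functions. Let $F$ be the field they generate inside the corresponding field for $A\times B$. A function on $A\times B$ is *separable* if it has the form $f(a)+g(b)$.

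**Lemma 4.** *Let $u_1,\dots,u_n$ be analytic on $A\times B$, and suppose no nonzero integer combination of them is separable. Then $\operatorname{trdeg}_FF(u_1,\dots,u_n,e^{u_1},\dots,e^{u_n})\ge n$.*

*Proof.* Let $\varrho$ be this degree, and choose a transcendence basis among the generators. The algebraic equations for the other generators involve a finite number $L$ of functions of $a$ alone or of $b$ alone.

On $A^m\times B^m$, consider the $nm^2$ functions $u_i(a_r,b_s)$. Together with their exponentials they have transcendence degree at most $\varrho m^2+Lm$ over $\mathbb R$.

They are also linearly independent over $\mathbb Q$ modulo constants. To see this, take a relation $\sum q_{irs}u_i(a_r,b_s)=\text{const}$ and fix all variables except $a_r$ and $b_s$. Then $\sum_iq_{irs}u_i$ is separable, so its coefficients vanish.

Ax's theorem gives $nm^2\le\varrho m^2+Lm$. Let $m\to\infty$. ∎

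### S3.2 Mixed derivatives of the fitted values

Write $\eta=X\hat\theta$ and $\eta_q=q^T\eta$ for $q\in\mathbb Z^N\setminus\{0\}$. Put
$$r=y-\sigma,\quad w_i=\sigma_i(1-\sigma_i),\quad w_i'=w_i(1-2\sigma_i),\quad W=\operatorname{diag}(w),\quad H=X^TWX.$$
Products of vectors are taken entrywise. A *direction at site $j$* is an $N\times p$ matrix that is zero in its first column and outside the rows of site $j$.

Let $U$ and $V$ be directions at two different sites. Differentiating (1) gives
$$\partial_U\eta=(I-XH^{-1}X^TW)U\hat\theta+XH^{-1}U^Tr,$$
$$\partial_U\partial_V\eta_q=-q^TXH^{-1}X^T(w'\,\partial_U\eta\,\partial_V\eta)+(\text{terms affine in }\hat\theta).$$
Here $\hat\theta$ and $\hat\sigma$ are regarded as separate variables. Thus $(\det H)^3\partial_U\partial_V\eta_q=\Pi_q(\hat\theta,\hat\sigma)$, where $\Pi_q$ is a polynomial in $(\theta,\sigma)$, $X$, $U$ and $V$, of degree bounded independently of $q$.

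Let $t=Xe_2$ be the second column of $X$, and let $n_0=p(p+1)/2+1$. Almost surely the following hold:

- the $t_i$ are linearly independent over $\mathbb Q$;
- any $p$ rows of $X$ are linearly independent;
- no nonzero combination of the monomials $x_ax_b$ and $x_2^3$ vanishes at $n_0$ records.

Assumption 3 says that $n_k>2n_0$, and $2n_0\ge4p$.

**Lemma 5.** *Almost surely, for all $q\ne0$ and all sites $j\ne k$:*

1. *For all nonzero directions $U$ at $j$ and $V$ at $k$, the polynomial $\Pi_q$ is not identically zero on $\mathbb R^p\times\mathcal V$.*
2. *If $\hat\theta$ exists, then $\partial_U\partial_V\eta_q\ne0$ at the data for some such $U$ and $V$.*

*Proof.* (1) Put $s=2y-1$, so that $w=sr-r^2$ and $w'=-r+O(r^2)$.

The vectors $(x_{ia})_i$, $(s_ix_{ia}x_{ib})_i$ for $a\le b$, and $t^3$ are linearly independent in $\mathbb R^N$. Indeed, suppose $\lambda^Tx+s\,x^TSx+\kappa x_2^3$ vanishes at all records. On the majority label it vanishes identically, so $\kappa=0$. On the other label it then equals $2\lambda^Tx$, and it vanishes at $p$ records. So $\lambda=0$ and $S=0$.

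Let $\mathcal C$ be the span of the $2p$ vectors $(x_{ia})_i$ and $(s_it_ix_{ia})_i$. Near $r=0$, the set
$$\mathcal D=\{r:X^Tr=0,\ X^T(wt)=0\}$$
is an analytic manifold with tangent space $\mathcal C^\perp$ at 0. On $\mathcal D$ we have $\sigma\in\mathcal V$ and $He_2=0$. Hence $\operatorname{adj}H=m\,e_2e_2^T$, where $m$ is the $(2,2)$ cofactor.

Choose $\theta$ with $\alpha=U\theta\ne0$ and $\beta=V\theta\ne0$. On $\mathcal D$, the part of $\Pi_q$ that is quadratic in $\theta$ equals
$$-m^3\,(q^Tt)\Big(\sum_iw_i't_i^3\Big)\Big(\sum_iw_it_i\alpha_i\Big)\Big(\sum_iw_it_i\beta_i\Big).$$
It suffices to show that no factor vanishes identically on $\mathcal D$ near 0.

We have $q^Tt\ne0$. By the linear independence above, some $r\in\mathcal C^\perp$ has $\sum_is_ir_ix_ix_i^T=I-e_2e_2^T$. So the leading term of $m$ is nonzero on $\mathcal C^\perp$. The sum $\sum_iw_i't_i^3$ has linear term $-r^Tt^3$, and $t^3\notin\mathcal C$.

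The sum $\sum_iw_it_i\alpha_i$ has linear term $r^T(st\alpha)$. This is nonzero on $\mathcal C^\perp$ unless $st\alpha\in\mathcal C$. In that case write $s_it_i\alpha_i=\lambda^Tx_i+s_it_i\lambda'^Tx_i$. The left side vanishes at site $k$, where at least $n_0$ records share a sign $s_0$. So $\lambda^Tx+s_0x_2\lambda'^Tx\equiv0$. This forces $\alpha_i=\kappa(1-s_0s_i)$ for a constant $\kappa\ne0$.

On $\mathcal D$ we have $\sum w_it_i=\sum r_it_i=0$, and therefore
$$\sum_iw_it_i\alpha_i=\kappa s_0\sum_is_it_ir_i^2.$$
This quadratic form is nondegenerate on $\mathbb R^N$. It cannot vanish on $\mathcal C^\perp$, whose dimension is $N-2p>N/2$. The factor with $\beta$ is treated in the same way.

(2) The slope part of $\hat\theta$ is almost surely nonzero, since otherwise $\sum_i\tilde x_i(y_i-\bar y)=0$. Let $V$ move one record of site $k$ in the direction of this slope vector. The first entry of $H\partial_V\hat\theta$ is then nonzero, so $\dot\theta=\partial_V\hat\theta\ne0$.

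Put $\lambda=H^{-1}X^Tq\ne0$ and $\dot\lambda=\partial_V\lambda$. The gradient of $\eta_q$ in $\tilde x_i$ is the gradient at $x_i$ of $q_ix^T\hat\theta+\{y_i-\sigma(x^T\hat\theta)\}x^T\lambda$, with $\hat\theta$ and $\lambda$ held fixed. Suppose $\partial_U\partial_V\eta_q=0$ for all $U$. Then every record $i$ of site $j$ is a critical point of
$$q_ix^T\dot\theta+\{y_i-\sigma(x^T\hat\theta)\}x^T\dot\lambda-\sigma'(x^T\hat\theta)(x^T\dot\theta)(x^T\lambda).$$
This function is nonconstant. On a generic real line it continues to a meromorphic function with a double pole where $x^T\hat\theta=\pi\sqrt{-1}$, because nonzero real affine functions have only real zeros. It depends on $4p<n_j$ parameters, so Lemma 2(1) excludes this event. ∎

### S3.3 Free pairs and the proof of part (2)

Fix sites $j\ne k$ and condition on the data of all other sites. Write $a=Z_j$ and $b=Z_k$, with patches $A$ and $B$. All statements concern small connected neighborhoods of $a$ and $b$, taken from countable bases. Call $(A,B)$ *free* if no $\eta_q$ is separable on $A\times B$.

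Select $p$ records of site $j$. Let $\zeta$ consist of $\hat\theta$ and the $\hat\sigma_i$ of the other $N-p$ records. By (1), the $p$ omitted $\hat\sigma_i$ are affine in $\zeta$, with coefficients rational in $X$. Thus $\zeta$ gives affine coordinates on $\mathbb R^p\times\mathcal V$, and $F(\eta,e^\eta)\subseteq F(\zeta)$. Lemma 4 gives:
$$\text{if }(A,B)\text{ is free, the }N\text{ entries of }\zeta\text{ are algebraically independent over }F. \tag{S.3}$$

**Lemma 6.** *Almost surely, if $(A,B)$ is free, then $\partial_U\eta_q(a,\cdot)$ is nonconstant on $B$ for all $q\ne0$ and all nonzero directions $U$ at site $j$. Consequently, $(A',B)$ is free for every analytic manifold $A'$ through $a$ on which the covariates have nonzero differential at $a$. The same holds with the sites interchanged.*

*Proof.* The covariates of site $k$ are nonconstant on $B$. By Lemma 1, some coordinate vector field on $B$ has a covariate component $V(\cdot)$ with $V(b)\ne0$.

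Express $\Pi_q$, with this $V$, in the coordinates $\zeta$. Clear the denominator, which is a power of a nonzero minor of $X$. The result is a finite sum $\sum_\nu C_\nu\zeta^\nu$. For fixed $a$, $U$ and $q$, each $C_\nu$ is a polynomial of bounded degree in $V$ and the covariates of site $k$. Let $(g_l)$ be a finite basis for the functions on $B$ given by such polynomials. It does not depend on $a$, $U$ or $q$.

By (S.3), the finitely many functions $g_l\zeta^\nu$ are linearly independent over $F_A$. So there are points $b_1,b_2,\ldots\in B$ for which the square matrix with entries $(g_l\zeta^\nu)(\cdot,b_i)$ has a determinant that is a nonzero analytic function on $A$. By Lemma 1, this determinant is almost surely nonzero at $a$. The functions $(g_l\zeta^\nu)(a,\cdot)$ are then linearly independent over $\mathbb R$.

If $\partial_U\eta_q(a,\cdot)$ were constant, $\sum_\nu C_\nu\zeta^\nu$ would vanish on $\{a\}\times B$. Every $C_\nu$ would then vanish at $(a,b)$, contrary to Lemma 5(1).

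Finally, if $\eta_q$ were separable on $A'\times B$, its derivative along a tangent vector of $A'$ at $a$ would be constant on $B$. ∎

*Proof of Theorem 2(2).* The covariates have a density given the labels. By Sard's theorem, the covariate map on each patch at time 0 is almost surely a submersion at the data. By Lemma 5(2), the pair is free at time 0.

Suppose it is free at time $t-1$. Only the speaker's patch changes at step $t$. If the covariates are nonconstant on the new patch, their differential at the data is nonzero, by Lemma 1. The pair is then free at time $t$, by Lemma 6. Hence:
$$\text{the pair stays free until the covariates of }j\text{ or }k\text{ are constant on that site's patch.} \tag{S.4}$$

Suppose the pair is still free at halting, and write $\tau=P/Q$. By (S.1), $P-OQ$ vanishes on $A\times B$. It is a polynomial in $\zeta$ with coefficients in $F$ that are analytic near the data. By (S.3) these coefficients vanish, so $\tau$ is not informative at $Z$.

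Thus, when $\tau$ is informative, one site of every pair has constant covariates on its patch at some time. The listed patches with constant covariates supply a countable list containing its records. ∎

### S3.4 Exact recovery: proof of part (1)

Now let $Z_k$ consist of the records only. Constant covariates on a patch then mean that $Z_k$ is an atom of $\pi_{k,t}$. We first show that the candidates in the list can be told apart.

**Lemma 7.** *Let $k(t)=k$. Almost surely, if the pair $(j,k)$ is free at time $t-1$, then every atom $\bar b$ of $\pi_{k,t}$ that has the same score at $\hat\theta$ as $b$ is a reordering of $b$.*

*Proof.* Draw $\bar b$ from $\pi_{k,t}$, independently of $Z$ given $T_t$. Each atom is drawn with positive probability, so it suffices to treat this draw. By (P), replacing $b$ by $\bar b$ leaves the law of the data unchanged. Also, given $T_{t-1}$, the pair $(b,\bar b)$ is independent of the other sites.

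Apply the construction of Lemma 1 to the law of $(b,\bar b)$ given $T_{t-1}$, obtaining a patch $\bar B$. By freeness, $b$ is not an atom of $\pi_{k,t-1}$, so it is almost surely nonconstant on $\bar B$. Lemmas 1 and 6 show that $(A,\bar B)$ is free. By Lemma 1, the equality of scores holds near the data on $A\times\bar B$. Write $(\bar x_l,\bar y_l)$ for the records of $\bar b$. The intercept coordinate of this equality is
$$\sum_{i\in I_k}\sigma(x_i^T\hat\theta)-\sum_l\sigma(\bar x_l^T\hat\theta)=\text{const}. \tag{S.5}$$

Let $\mathbb L$ be the fraction field of analytic functions on $A\times\bar B$, and let $F$ now refer to this product. Let $\Lambda$ be the $\mathbb Q$-span of the vector-valued functions $x_1,\dots,x_N$ and $\bar x_l$. Put $E_x=\exp(x^T\hat\theta)$ for $x\in\Lambda$.

By (S.3), $x^T\hat\theta\notin F$ for $x\ne0$. Lemma 4, applied to a basis of $\Lambda$, then shows that the $E_x$ have transcendence degree at least $\dim\Lambda-p$ over $F$. Consider the $\mathbb L$-linear map to Kähler differentials
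$$\mathbb L\otimes_{\mathbb Q}\Lambda\to\Omega_{\mathbb L/F},\qquad1\otimes x\mapsto dE_x/E_x.$$
Its rank is that transcendence degree, so its kernel has dimension at most $p$.

Differentiating (1) shows that the kernel contains the $p$-dimensional space $\{\sum_iw_i(x_i^T\lambda)\otimes x_i:\lambda\in\mathbb L^p\}$. The two are therefore equal. Differentiating (S.5), with $\bar w_l=\sigma'(\bar x_l^T\hat\theta)$, we get for some $\lambda\in\mathbb L^p$
$$\sum_{i\in I_k}w_i\otimes x_i-\sum_l\bar w_l\otimes\bar x_l=\sum_{i=1}^Nw_i(x_i^T\lambda)\otimes x_i. \tag{S.6}$$

We claim that $\lambda=0$. The $x_i$ with $i\notin I_k$, together with the $\bar x_l$, form a dataset with the original law. They are therefore linearly independent over $\mathbb Q$. Fix $i\notin I_k$, and apply to (S.6) a $\mathbb Q$-linear functional that equals 1 on $x_i$ and 0 on the other members of this set. We find that $w_i\,x_i^T\lambda$ lies in the field generated over $F$ by $\lambda$ and the $\hat\sigma_{i'}$, $i'\in I_k$.

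If $\lambda\ne0$, then $x_i^T\lambda=0$ for at most $p-1$ indices. For every other $i\notin I_k$, the element $\hat\sigma_i$ is algebraic over that field. Hence
$$N-p=\operatorname{trdeg}_FF(\hat\sigma)\le n_k+p+(p-1).$$
This contradicts $N-n_k\ge n_j>4p$, and proves the claim.

By (S.3), the $\hat\sigma_i$ with $i\in I_k$ are algebraically independent, so the corresponding $w_i$ are linearly independent over $\mathbb Q$. With $\lambda=0$, (S.6) shows that each $x_i$, $i\in I_k$, lies in the $\mathbb Q$-span of the $\bar x_l$. Both spans have dimension $n_k$, so $\bar x_l=\sum_{i\in I_k}q_{li}x_i$ with rational $q_{li}$.

Let $m$ be a common denominator of the $q_{li}$. Then (S.5) is a rational identity in the algebraically independent functions $e^{\eta_i/m}$, $i\in I_k$. It therefore holds for arbitrary real $\eta_i$. In particular, at the actual records it holds with any $\theta$ in place of $\hat\theta$.

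Let the intercept of $\theta$ tend to $-\infty$. The constant must be zero, and the leading terms give $\sum_{i\in I_k}e^{x_i^T\theta}=\sum_le^{\bar x_l^T\theta}$ for all $\theta$. So the covariates agree up to order. After reordering, equality of scores gives $\sum_i(y_i-\bar y_i)x_i=0$. Linear independence over $\mathbb Q$ shows that the labels agree too. ∎

*Proof of Theorem 2(1).* A coefficient is informative. By Section S3.3, all sites but at most one become atoms by the halting time, and they do so at distinct steps. Let $j$ be the last to do so, or the one that never does. Let $k\ne j$.

Draw $\bar b$ from the conditional law of $Z_k$ given the final transcript, independently of $Z$ given that transcript. Replacing $b$ by $\bar b$ preserves the joint law of the data and the transcript. Since the protocol is lossless, both datasets give the same $\hat\theta$. Hence $b$ and $\bar b$ have the same score at $\hat\theta$.

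Let $t$ be the first time at which $b$ or $\bar b$ is an atom of $\pi_{k,t}$. Then $k(t)=k$, and none of $a$, $b$, $\bar b$ is an atom before time $t$. By (S.4), the pair is free at time $t-1$ for both datasets. One of $b,\bar b$ is an atom at time $t$. Apply Lemma 7 to the dataset containing the other. It shows that $\bar b$ is a reordering of $b$.

The final conditional law of the unordered records of site $k$ is thus a point mass. Its location is the required function of the transcript. ∎

## S4 Proof of Theorem 3

Suppose the theorem fails along a sequence of protocols with $\mathbb E\rho(O,\hat\theta)\to0$. Each has $L=rK$ steps. Consider the laws of
$$\big(Z,\ \hat\theta,\ O,\ (\pi_{k,t})_{k\le K,\,t\le L}\big),$$
with the weak topology on probability measures. They are tight. Indeed, $(Z,\hat\theta)$ has a fixed law, $\rho(O,\hat\theta)\to0$ in probability, and each $\pi_{k,t}$ has a fixed mean measure. Pass to a weakly convergent subsequence.

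In the limit, $(Z,\hat\theta)$ has its original law and $O=\hat\theta$. Also $\pi_{k,0}$ is the law of $Z_k$, and $\pi_{k,t}=\pi_{k,t-1}$ for $k\ne k(t)$.

Let $T_t'$ consist of all $\pi_{k,s}$ with $s\le t$, together with $O$ when $t=L$. For bounded continuous $f$ and $g$, the identities
$$\mathbb E\{f(Z)g(T_t')\}=\mathbb E\Big\{g(T_t')\int f\,d(\pi_{1,t}\otimes\dots\otimes\pi_{K,t})\Big\}$$
pass to the limit. So the limit satisfies (P) with transcripts $T_t'$, and it is lossless. The proof of Theorem 2 uses no other property of a protocol, so it applies to this limit.

Put $\Delta_k=\iint d(z,z')\,\pi_{k,L}(dz)\,\pi_{k,L}(dz')$, and let $\Delta$ be the second largest of these numbers. By Theorem 2(1), $\Delta\,1\{O\ne\bot\}=0$ in the limit. This function is bounded and continuous, so its expectation tends to zero along the subsequence.

Draw $\hat Z_k$ from $\pi_{k,L}$. Given the transcript, Markov's inequality bounds the probability that $d(\hat Z_k,Z_k)>\delta$ by $\Delta_k/\delta$. Two or more such failures therefore have conditional probability at most $K\Delta/\delta$. The probability in the theorem tends to zero, a contradiction. ∎

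## S5 Proof of Theorem 4

**Part (1).** Site 1 posts the sums of all monomials in $\tilde x$ of degree at most $\deg h$. These determine the first sum in (3) for every $\beta$. Site 2 then solves the equations and posts $\hat\mu^{\rm BR}$.

**Part (2).** We may assume $n_k^*>4p+1$ at both sites. Put $\omega=(\beta,\gamma)$ and
$$\varphi_1=h(\beta^Tx),\qquad\varphi_2=e^{\gamma^Tx}\{Y-h(\beta^Tx)\}.$$
Let $J$ be the Hessian of $\Phi$. The differentials in $Z_k$ are
$$d\hat\omega=-J^{-1}D_k\nabla_\omega\varphi_k,\qquad d\hat\mu^{\rm BR}=D_k\varphi_k/n_1. \tag{S.7}$$

Since $J$ is nonsingular, the design at site 2 has full rank. The block $J_{\gamma\beta}=-\sum_{I_2}e^{\hat\gamma^Tx_i}h'(\hat\beta^Tx_i)x_ix_i^T$ is therefore invertible. It follows that
$$\xi=J^{-1}(\kappa,0),\ \ \kappa\in\mathbb R^p\setminus\{0\}\quad\Longrightarrow\quad\xi_\gamma\ne0. \tag{S.8}$$

Call site 1 *active* if $D_1\nabla_\beta\varphi_1$ maps the tangent space of its patch onto $\mathbb R^p$. By (S.7) and (S.8), moving along that patch then makes $\hat\gamma$ fill an open set. Call site 2 *active* if $d\hat\beta$ maps the tangent space of its patch onto $\mathbb R^p$. Moving along that patch then makes $\hat\beta$ fill an open set. By Lemma 1, both properties are constant near $Z$ on the product of patches.

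If site 1 is inactive, its tangent space is annihilated by $D_1f$ for some
$$f=h'(\hat\beta^Tx)\,\xi^Tx,\qquad\xi\ne0.$$
If site 2 is inactive, (S.7) and (S.8) show that its tangent space is annihilated by $D_2f$ for some $f=\xi^T\nabla_\omega\varphi_2$ with $\xi_\gamma\ne0$. The coefficient of $Y$ in this function is $e^{\hat\gamma^Tx}\xi_\gamma^Tx$.

Both functions are nontrivial, because the slope vectors are nonzero, $h'>0$, and $h$ is not affine. By Lemma 2(1), both sites are active at time 0.

Stop at the first time a site becomes inactive, or at halting if neither does. In the first case, call that site $k$; the other site is still active. In the second case take $k=1$. By (S.1) and (S.7), its tangent space is then annihilated by $D_1f$ with $f=h(\hat\beta^Tx)$.

Now move the data of the other site along its patch. The tangent space of site $k$ stays fixed. It is annihilated by $D_kf$ for a family of functions $f$ of one of three kinds:

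- $h'(\beta^Tx)\,\xi(\beta)^Tx$, for $\beta$ in an open set;
- $h(\beta^Tx)$, for $\beta$ in an open set;
- functions whose coefficient of $Y$ is $e^{\gamma^Tx}\xi(\gamma)^Tx$, for $\gamma$ in an open set.

Here $\xi\ne0$ throughout. By Lemma 3, each family spans an infinite-dimensional space. Each lies in the family $c\varphi_k+\xi^T\nabla_\omega\varphi_k$, which has $4p+1$ parameters. Lemma 2(2) shows that the patch of site $k$ has codimension at least $n_k^*/(4p+1)-1$.

**Part (3).** The two messages do not depend on each other, so we may let site 2 speak first. Let $B$ be its patch afterwards. By (S.1) and (S.7), $D_2\varphi_2$ vanishes on the tangent space of $B$ at the data.

Apply Lemma 1 at the time before site 1 speaks, when the patch of site 1 is an open set. The vanishing then persists for all nearby values of $Z_1$.

For $h(u)=u$, the equations (3) say that the $e^{\hat\gamma^Tx}$-weighted covariate mean at site 2 equals the covariate mean at site 1. So the slope part of $\hat\gamma$ takes infinitely many values as $Z_1$ varies. The coefficients $e^{\hat\gamma^Tx}$ of $Y$ in $\varphi_2$ therefore span an infinite-dimensional space. Lemma 2(2) gives the bound on the codimension of $B$. ∎
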